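\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\D{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Pencil phenomenon for elliptic operators]{The pencil phenomenon for elliptic operators with form-bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the endpoint behavior of the heat maximal operator for real second-order elliptic operators whose drifts and negative potential are merely form-bounded. The leading coefficients are measurable and the domain is any open set. For $d\ge3$ the maximal operator is of weak type at the upper end of the Liskevich--Sobol--Vogt interval and of restricted weak type at its lower end. In the plane one has instead an exponential and a logarithmic estimate. All four estimates are sharp. No kernel bounds are used: we show that local endpoint estimates for the individual operators of a positive semigroup pass to its maximal operator without loss.
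\end{abstract}

\maketitle

\section{Introduction}

Stein's maximal theorem \cite{St} concerns semigroups that are contractive on every $L^p$. A negative potential or a drift of critical size destroys this property. The semigroup then acts on $L^p$ only for $p$ in a smaller interval, and the delicate problem is what happens at the ends of that interval. Answers are known for special operators whose heat kernels can be computed or sharply estimated. In this article we give the answer for the whole class of real elliptic operators with subcritical form-bounded lower-order terms.

The model result is the \emph{pencil phenomenon} for standard Laguerre functions of type $\alpha$. It was found by Mac\'ias, Segovia and Torrea for $d=1$, and extended to all dimensions by Nowak and Sj\"ogren.

\begin{thm}[\cite{MST}, \cite{NS}]\label{lag}
Suppose that the smallest coordinate $\widetilde\alpha$ of $\alpha\in(-1,\infty)^d$ is negative and occurs only once. Then the Laguerre heat maximal operator is bounded on $L^p(\R^d_+)$ for $2/(2+\widetilde\alpha)<p<-2/\widetilde\alpha$. It is of weak type at the upper endpoint and of restricted weak type at the lower one.
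\end{thm}

The proofs depend on the Hille--Hardy formula. The authors of \cite{NS} point to the same problem in other settings that lie outside Stein's theory. We shall see that Theorem \ref{lag} describes a general feature of second-order operators.

Let $\Omega\subset\R^d$ be open, $d\ge2$. Let $a$ be a measurable, real, symmetric matrix function on $\Omega$, bounded and uniformly elliptic, and let $0\le W\in L^1_{\rm loc}(\Omega)$. Put
$$
\fa(u)=\int\big(a\nabla u\cdot\nabla u+Wu^2\big),\qquad u\in\D=H^1_0(\Omega)\cap L^2(W\,dx).
$$
We perturb this form by measurable real vector fields $b_1,b_2$ and a potential $V\ge0$. Our only assumption is that for $u\in\D$
\begin{equation}\label{fb}
\int(a^{-1}b_i\cdot b_i)u^2\le\beta_i^2\,\fa(u),\qquad \int Vu^2\le\beta\,\fa(u),\qquad \beta+\beta_1+\beta_2<1,
\end{equation}
with $\beta,\beta_1,\beta_2\ge0$. The operator
$$
Hu=-\dv(a\nabla u)+b_1\cdot\nabla u-\dv(b_2u)+(W-V)u
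$$
is defined by its form, and we write
$$
T_t=e^{-tH},\qquad T_*f=\sup_{t>0}|T_tf|.
$$
The function
$$
\kappa(p)=\frac4{pp'}-\frac{2\beta_1}p-\frac{2\beta_2}{p'}-\beta
$$
is a concave quadratic polynomial in $1/p$, and $\kappa(2)>0$. Let $1\le q_0<2<q_1\le\infty$ be its zeros. For $d\ge3$ we define $p_0<2<p_1$ by
$$
p_1=\frac d{d-2}\,q_1,\qquad p_0'=\frac d{d-2}\,q_0'.
$$
For Schr\"odinger operators, where $\beta_1=\beta_2=0$, this reads
$$
p_1=p_0'=\frac{2d}{(d-2)(1-\sqrt{1-\beta})}.
$$
The following is due to Liskevich, Sobol and Vogt; see also the earlier work of Semenov \cite{Se}.

\begin{thm}[\cite{LSV}]
Let $d\ge3$. Then $\{T_t\}$ extends to a strongly continuous semigroup on $L^p(\Omega)$ for $p_0<p<p_1$. This interval cannot be enlarged for the class \eqref{fb} as a whole.
\end{thm}

Inside the interval, the Calder\'on--Zygmund theory of non-integral operators \cite{BK,Au} is available. At the endpoints, the results known to us concern special potentials, such as inverse-square or radial ones; see the kernel bounds in \cite{MS} and the Lorentz space estimates in \cite{IIY}. This leaves two questions:
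\begin{itemize}
\item[1)] Does \eqref{fb} imply any estimate at $p_0$ or $p_1$, even for a single $T_t$?
\item[2)] If so, does the estimate survive the supremum in $t$?
\end{itemize}
Our main result answers both. In it, the items concerning the upper end require $q_1<\infty$, and those concerning the lower end require $q_0>1$. Both conditions hold when $\beta>0$.

\begin{thm}\label{main}
Assume \eqref{fb}.
\begin{itemize}
\item[(a)] Let $d\ge3$.
\begin{itemize}
\item[(a1)] $T_*$ is bounded on $L^p(\Omega)$ for $p_0<p<p_1$.
\item[(a2)] $T_*$ maps $L^{p_1}(\Omega)$ boundedly into $L^{p_1,\infty}(\Omega)$.
\item[(a3)] $T_*$ maps $L^{p_0,1}(\Omega)$ boundedly into $L^{p_0,\infty}(\Omega)$.
\end{itemize}
\item[(b)] Let $d=2$, and let $E\subset\Omega$ have finite measure.
\begin{itemize}
\item[(b1)] $T_*$ is bounded on $L^p(\Omega)$ for $1<p<\infty$.
\item[(b2)] For $\lambda\ge1$,
$$|\{T_*\chi_E>\lambda\}|\le C|E|\exp(-c\lambda^{q_1}).$$
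\item[(b3)] For $0<\lambda<1$,
$$|\{T_*\chi_E>\lambda\}|\le C\frac{|E|}\lambda\Big(\log\frac e\lambda\Big)^{1/q_0'}.$$
\end{itemize}
\end{itemize}
The constants depend only on $d$, $\beta$, $\beta_1$, $\beta_2$, the ellipticity bounds of $a$ and, in {\rm(a1)} and {\rm(b1)}, on $p$.
\end{thm}

The theorem is sharp for every choice of $d,\beta,\beta_1,\beta_2$. One cannot replace $L^{p_1,\infty}$ in (a2) by $L^{p_1,r}$ with $r<\infty$, nor $L^{p_0,1}$ in (a3) by $L^{p_0,r}$ with $r>1$. The exponents in (b2) and (b3) are also best possible. By the usual density argument, (a) implies that $T_tf\to f$ a.e.\ as $t\to0$ for every $f\in L^{p_0,1}+L^{p_1}$.

The second question has an answer that involves no differential operator. Let $\mu$ be a doubling measure on $\R^d$ and $\Omega$ a measurable set. We call $\{T_t\}$ \emph{admissible} if it is a strongly continuous, bounded analytic semigroup of positive contractions on $L^2(\Omega,\mu)$. A \emph{profile} is a nondecreasing function $\psi>0$ on $(0,1]$ such that $\psi(s)/s$ is nonincreasing and $\psi(s)\le Cs^{1/r'}$ for some $r>2$. We say that $\{T_t\}$ \emph{has profile} $\psi$ if
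\begin{equation}\label{prof}
\int_E|T_{\ell_Q^2}f|\,d\mu\le C\,\psi\Big(\frac{\mu(E)}{\mu(Q)}\Big)\,\mu(Q)^{1/2}\,e^{-c\dist(Q,\supp f)/\ell_Q}\,\|f\|_2
\end{equation}
for all $f\in L^2$, all cubes $Q$ and all $E\subset Q$ of positive measure. Here $\ell_Q$ is the side length of $Q$. Set
$$
\varphi(\Lambda)=\sup\{s\in(0,1]:\psi(s)\ge\Lambda s\},\qquad\sup\emptyset=0.
$$
Let $M_2f=(M|f|^2)^{1/2}$, where $M$ is the uncentered Hardy--Littlewood maximal operator for cubes and the measure $\mu$.

\begin{thm}\label{gen}
Let $\{T_t\}$ be admissible.
\begin{itemize}
\item[(a)] If $\{T_t\}$ has profile $\psi$, then
$$\mu\{T_*f>\lambda\}\le C\int_{\R^d}\varphi\Big(\frac{c\lambda}{M_2f}\Big)\,d\mu,\qquad\lambda>0.$$
\item[(b)] If the adjoint semigroup has profile $\psi$, then
$$\mu\{T_*\chi_E>\psi(s)\}\le C\,\frac{\mu(E)}s,\qquad0<s<1.$$
\end{itemize}
\end{thm}

The profile $\psi(s)=s^{1/p'}$ gives weak type $(p,p)$ in (a) and restricted weak type $(p',p')$ in (b). Profiles with logarithmic factors, of the kind that several equally strong singularities produce in \cite{NS}, are allowed as well.

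The difficulty in the first question is that the $L^{q_1}$ energy inequality controls no gradient, because $\kappa(q_1)=0$. We use a test function with the exponent $q_1$ below a given level and a slightly smaller exponent above it. This controls the gradient above that level, which is enough. The argument combines Moser's iteration with the truncation method for weak-type estimates, for which see \cite{Be}.

For the second question, the stopping construction is that of sparse domination \cite{Le,BFP}. Positivity lets us take a supremum over the stopping cubes instead of a sum, so nothing is lost at the endpoint. A related weak-type theorem for the Hardy--Littlewood operator conjugated by a weight is due to Sweeting \cite{Sw}. The proof of Theorem \ref{gen} (b) adapts the decomposition of Blunck and Kunstmann \cite{BK}. We do not treat the limiting case $\beta+\beta_1+\beta_2=1$.

Section \ref{prel} contains the basic lemmas, and Section \ref{fixed} determines the profile of $e^{-tH}$. Sections \ref{up} and \ref{low} treat the two endpoints, and each closes with the examples showing sharpness.

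The letters $c>0$ and $C<\infty$ stand for constants that may vary from line to line, and $A\lesssim B$ means $A\le CB$. Functions on $\Omega$ are extended by zero. Cubes are half-open with sides parallel to the axes; $x_Q$ is the center of $Q$, and $kQ$ is its concentric dilate. Conjugate exponents are marked by a prime.

\section{Preliminaries}\label{prel}

\subsection{Admissible semigroups}
Fix $n>0$ such that $\mu(Q)\lesssim(\ell_Q/\ell_R)^n\mu(R)$ for all cubes $R\subset Q$. The operator $M_2$ is of weak type $(2,2)$ and bounded on $L^p$ for $p>2$.

Let $\{T_t\}$ be admissible. For $f\in L^2$ we take the version of $T_tf(x)$ that is smooth in $t>0$. Analyticity gives, for every $m$,
\begin{equation}\label{an}
\|\partial_t^mT_t\|_{2\to2}\lesssim t^{-m},\qquad\|T_t(I-T_\tau)^m\|_{2\to2}\lesssim(\tau/t)^m.
\end{equation}
Le Merdy and Xu \cite{LX} proved that every bounded analytic semigroup of positive contractions on $L^2$ satisfies
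\begin{equation}\label{L2}
\|T_*f\|_2\lesssim\|f\|_2.
\end{equation}
For other $f\ge0$, the function $T_tf$ is defined by monotone approximation. Since $T_*f\le T_*|f|$, it is enough to prove our maximal estimates for $0\le f\in L^2$.

\begin{lem}\label{off}
Let $f\in L^2$ and let $S$ be measurable.
\begin{itemize}
\item[(a)] If $\{T_t\}$ or its adjoint has a profile, then
$$\|T_tf\|_{L^2(S)}\lesssim e^{-c\dist(S,\supp f)/\sqrt t}\,\|f\|_2.$$
\item[(b)] If $f=0$ on $S$, then
$$\Big\|\sup_{t\le\tau}|T_tf|\Big\|_{L^2(S)}^2\lesssim\int_0^\tau\|T_tf\|_{L^2(S)}\,\|T_{t/2}f\|_2\,\frac{dt}t.$$
\end{itemize}
\end{lem}

\begin{proof}
Since $\psi(s)\lesssim s^{1/r'}$ with $r>2$, condition \eqref{prof} gives a bound in $L^{r,\infty}(Q)$, and hence in $L^2(Q)$. Thus
$$\|\chi_PT_t\chi_{P'}\|_{2\to2}\lesssim e^{-c\dist(P,P')/\sqrt t}$$
for cubes $P,P'$ of side $\sqrt t$. This bound is the same for $T_t$ and its adjoint. Tile $\R^d$ with such cubes. Only pairs with $\dist(P,P')\ge\dist(S,\supp f)-2\sqrt{dt}$ contribute, and Young's inequality on $\Z^d$ gives (a).

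For (b), integrate over $S$ the inequality
$$\sup_{\varepsilon\le t\le\tau}|T_tf|^2\le|T_\varepsilon f|^2+2\int_\varepsilon^\tau|T_tf|\,|\partial_tT_tf|\,dt.$$
Then use $\|\partial_tT_tf\|_2\lesssim t^{-1}\|T_{t/2}f\|_2$ and let $\varepsilon\to0$.
\end{proof}

We shall work with the averages
$$
\langle f\rangle_Q=\bigg(\frac1{\mu(Q)}\int|f|^2\omega_Q\,d\mu\bigg)^{1/2},\qquad\omega_Q(x)=\Big(1+\frac{|x-x_Q|}{\ell_Q}\Big)^{-n-1}.
$$

\begin{lem}\label{avg}
Assume that $\{T_t\}$ has profile $\psi$. Let $0\le f\in L^2$ and put $F_Q=\sup_{t\le\ell_Q^2}T_tf$. Then
\begin{itemize}
\item[(a)] $\int_ET_{\ell_Q^2}f\,d\mu\lesssim\psi\big(\mu(E)/\mu(Q)\big)\,\mu(Q)\,\langle f\rangle_Q$ for $E\subset Q$;
\item[(b)] $\langle F_Q\rangle_Q\lesssim\langle f\rangle_Q\lesssim\inf_QM_2f$;
\item[(c)] $\langle f\rangle_R\lesssim\inf_RM_2(f\chi_{3Q})+\langle f\rangle_Q$ for cubes $R\subset Q$.
\end{itemize}
\end{lem}

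\begin{proof}
Let $P_k=Q+\ell_Qk$ for $k\in\Z^d$. On $P_k$ the weight $\omega_Q$ is comparable to $(1+|k|)^{-n-1}$. To get (a), apply \eqref{prof} to each $f\chi_{P_k}$ and sum by the Cauchy--Schwarz inequality.

Next,
$$\|F_Q\|_{L^2(P_k)}\lesssim\sum_{k'}e^{-c|k-k'|}\,\|f\|_{L^2(P_{k'})}.$$
Here we used \eqref{L2} for equal or adjacent cubes, and Lemma \ref{off} for the others. As $1+|k'|\le(1+|k|)(1+|k-k'|)$, Young's inequality gives the first estimate in (b). The second follows by summing over the cubes $2^kQ$, since $n+1>n$.

Finally, outside $3Q$ we have $\omega_R\lesssim(\ell_R/\ell_Q)^{n+1}\omega_Q$, so that $\omega_R/\mu(R)\lesssim\omega_Q/\mu(Q)$ there. The second estimate in (b), applied to $f\chi_{3Q}$ and $R$, now gives (c).
\end{proof}

\subsection{The elliptic operator}
Now $\mu$ is Lebesgue measure, \eqref{fb} holds, and functions are real-valued. We write $|\xi|_a^2=a\xi\cdot\xi$. The form of $H$ is
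$$
\fh(u,v)=\int\big(a\nabla u\cdot\nabla v+v\,b_1\cdot\nabla u+u\,b_2\cdot\nabla v+(W-V)uv\big),\qquad u,v\in\D.
$$
It satisfies
$$\fh(u,u)\ge\kappa(2)\,\fa(u),\qquad|\fh(u,v)|\le2\,\fa(u)^{1/2}\fa(v)^{1/2},\qquad\fh(u^+,u^-)=0.$$
By the standard theory of forms \cite[Chapters 1 and 2]{Ou}, the semigroup $e^{-tH}$ is therefore admissible.

The class \eqref{fb} is invariant under translations and dilations, with the same constants. Passing to the adjoint interchanges $b_1$ and $b_2$, and so replaces $q_1$ by $q_0'$.

\begin{lem}\label{dav}
For each $j\ge0$, all $f\in L^2$ and all measurable $S$,
$$\|H^jT_1f\|_{L^2(S)}\le C_j\,e^{-\dist(S,\supp f)/2}\,\|f\|_2.$$
\end{lem}

\begin{proof}
We use Davies' method \cite{Da}. Let $D=\dist(S,\supp f)$ and $\phi=\min(\dist(\cdot,\supp f),D)$. For $z\in\D$,
$$
\fh(e^{-\phi}z,e^\phi z)=\fh(z,z)-\int z^2|\nabla\phi|_a^2+\int z^2(b_2-b_1)\cdot\nabla\phi\ge-C\|z\|_2^2,
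$$
because the last integral is $O(\|z\|_2\,\fa(z)^{1/2})$. Differentiating $\|e^\phi T_tf\|_2^2$ in $t$, we find that $\Phi(t)=\chi_ST_tf$ has $L^2$ norm $\lesssim e^{-D}\|f\|_2$ for $t\le2$. By \eqref{an}, each derivative of $\Phi$ has norm $\lesssim\|f\|_2$ on $[1/2,2]$. It remains to apply on this interval the interpolation inequality
$$\sup\|\Phi^{(j)}\|\lesssim(\sup\|\Phi\|)^{1/2}(\sup\|\Phi^{(2j)}\|)^{1/2}+\sup\|\Phi\|.\qedhere$$
\end{proof}

The next lemma is an energy inequality in which the exponent depends on the size of the solution. For $2\le s,p<\infty$ put
$$
\theta_s(p)=\kappa(p)-(\beta_1s+\beta_2s')\Big(\frac1p-\frac1s\Big)^2.
$$
Split $[0,\infty)$ into finitely many intervals. Let $\rho$ be a continuous function which on each of them is a positive multiple of $\tau^{p/2-1}$, for some $p\ge2$ depending on the interval. We require $p=2$ on the unbounded interval.

\begin{lem}\label{energy}
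Let $u\in\D$, $\eta\in C_c^\infty(\R^d)$, $w=u\rho(|u|)$ and $z=\eta w$. Let $p=p(x)$ be the exponent of the interval containing $|u(x)|$. Then for every $s\ge2$
$$
\int\theta_s(p)|\nabla z|_a^2+\kappa(2)\int Wz^2\le\fh\big(u,\eta^2u\rho(|u|)^2\big)+C\mathcal R,
$$
where
$$
\mathcal R=\int|\nabla\eta|\,|w|\,\Big(|\nabla z|+|\nabla\eta|\,|w|+(|b_1|+|b_2|)\,|z|\Big)
$$
and $C$ does not depend on $\rho$.
\end{lem}

\begin{proof}
Both $w$ and $u\rho^2$, where $\rho=\rho(|u|)$, are Lipschitz functions of $u$ vanishing at $0$. They therefore belong to $\D$, and
$$\nabla w=\frac p2\,\rho\nabla u,\qquad\nabla(u\rho^2)=(p-1)\rho^2\nabla u.$$
Insert these formulas in $\fh$ and use $\eta\nabla w=\nabla z-w\nabla\eta$. The result is
$$
\fh(u,\eta^2u\rho^2)=\int\Big(\frac4{pp'}|\nabla z|_a^2+\frac2p\,z\,b_1\cdot\nabla z+\frac2{p'}\,z\,b_2\cdot\nabla z+(W-V)z^2\Big)+O(\mathcal R).
$$
If $\beta_1=0$, then $b_1=0$. Otherwise
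$$
\frac2p\,|z\,b_1\cdot\nabla z|\le\frac{a^{-1}b_1\cdot b_1}{s\beta_1}\,z^2+\frac{s\beta_1}{p^2}\,|\nabla z|_a^2.
$$
The same holds for $b_2$, with $\beta_2,p',s'$ in place of $\beta_1,p,s$. We now apply \eqref{fb} to $z$. The coefficient of $|\nabla z|_a^2$ becomes
$$
\frac4{pp'}-\beta_1\Big(\frac1s+\frac s{p^2}\Big)-\beta_2\Big(\frac1{s'}+\frac{s'}{p'^2}\Big)-\beta=\theta_s(p),
$$
and that of $Wz^2$ becomes $1-\beta-\beta_1/s-\beta_2/s'\ge\kappa(2)$.
\end{proof}

\section{Estimates for a fixed time}\label{fixed}

We now answer the first question of the introduction.

\begin{thm}\label{single}
Assume \eqref{fb} and $q_1<\infty$. Then $e^{-tH}$ has the profile
$$
\psi(s)=s^{1/p_1'}\quad\text{if }d\ge3,\qquad\qquad\psi(s)=s\Big(\log\frac es\Big)^{1/q_1}\quad\text{if }d=2.
$$
\end{thm}

\begin{proof}
By scaling, we may take $\ell_Q=1$ in \eqref{prof}. Write $q=q_1$, and let $r_k=2+k(q-2)/N$ for $0\le k\le N$. Concavity in $1/r$ shows that $\kappa(r)\ge c(q-r)$ on $[2,q]$. Hence $\theta_{r_{k+1}}(r_k)\ge c/N-C/N^2$ for $k<N$. We fix $N$ so large that
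\begin{equation}\label{chain}
\theta_{r_{k+1}}(r_k)>0\qquad\text{and}\qquad2r_{k+1}-r_k\le\frac d{d-1}\,r_k,\qquad0\le k<N.
\end{equation}
Choose smooth cutoffs $\eta_0,\dots,\eta_N$ with values in $[0,1]$ and compact supports in the interior of $2Q$. We require $\eta_k=1$ near $\supp\eta_{k+1}$, and $\eta_N=1$ on $Q$.

Let $u_j=H^jT_1f$, so that $u_j\in\D$ and $Hu_j=u_{j+1}$. Suppose that
\begin{equation}\label{norm}
\|u_j\|_{L^2(2Q)}\le1,\qquad0\le j\le N+1.
\end{equation}
We shall deduce that for $\Lambda\ge1$
\begin{equation}\label{goal}
|\{x\in Q:|u_0(x)|>2\Lambda\}|\lesssim\begin{cases}\Lambda^{-p_1},&d\ge3,\\ \exp(-c\Lambda^q),&d=2.\end{cases}
\end{equation}
This gives $\int_E|u_0|\lesssim\psi(|E|)$ for $E\subset Q$. The theorem then follows by homogeneity and Lemma \ref{dav}.

\smallskip
\noindent\textit{Step 1: start of an iteration.}
We claim that for $0\le k<N$
\begin{equation}\label{ind}
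z_{k,j}=\eta_ku_j|u_j|^{r_k/2-1}\in\D\quad\text{and}\quad\fa(z_{k,j})\lesssim1,\qquad0\le j\le N-k.
\end{equation}
For $k=0$, apply Lemma \ref{energy} with $\rho=1$ and $s=2$. By \eqref{norm} and \eqref{fb} it gives $\fa(z_{0,j})\lesssim1+\fa(z_{0,j})^{1/2}$, as required.

\smallskip
\noindent\textit{Step 2: an inequality with two exponents.}
Assume \eqref{ind} for some $k<N$, and let $j\le N-k-1$. Abbreviate
$$r=r_k,\quad s=r_{k+1},\quad u=u_j,\quad g=u_{j+1},\quad\eta=\eta_{k+1},\quad y=z_{k,j}.$$
Near $\supp\eta$ we have $|y|=|u|^{r/2}$ and $|\nabla y|=\frac r2|u|^{r/2-1}|\nabla u|$. Since $H^1_0(2Q)\subset L^{2d/(d-1)}$, it follows from \eqref{chain} and \eqref{ind} that
\begin{equation}\label{sob}
\int_{\supp\eta}\big(|u|^{2s-r}+|g|^{2s-r}\big)\lesssim1.
\end{equation}

For $1\le\Lambda<\Lambda'$, we apply Lemma \ref{energy} with
$$\rho(\tau)=\min(\tau,\Lambda)^{(s-r)/2}\,\min(\tau,\Lambda')^{r/2-1}.$$
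The exponent $p$ equals $s$ where $|u|\le\Lambda$, equals $r$ where $\Lambda<|u|\le\Lambda'$, and equals $2$ elsewhere. As $\rho(\tau)\le\tau^{s/2-1}$, the right-hand side in the lemma is at most a constant times
$$
\int_{\supp\eta}\Big(|g|\,|u|^{s-1}+|u|^s+|u|^{s-r/2}\big(|\nabla y|+|b_1y|+|b_2y|\big)\Big).
$$
By H\"older's inequality, \eqref{sob}, \eqref{ind} and \eqref{fb}, this is $\lesssim1$, uniformly in $\Lambda$ and $\Lambda'$.

The coefficient $\theta_s(2)$ may be negative. However, on $\{|u|>\Lambda'\}$ we have $|\nabla z|\lesssim\Lambda^{(s-r)/2}(|\nabla y|+|y|)$. So the contribution of this set tends to $0$ as $\Lambda'\to\infty$. On its complement, $z$ coincides with
$$z^\Lambda=\eta\,y\min(|u|,\Lambda)^{(s-r)/2}.$$
This function lies in $\D$, being $\eta$ times a Lipschitz function of $y$ vanishing at $0$. Letting $\Lambda'\to\infty$, we obtain
\begin{equation}\label{two}
\kappa(s)\int_{|u|\le\Lambda}|\nabla z^\Lambda|_a^2+\theta_s(r)\int_{|u|>\Lambda}|\nabla z^\Lambda|_a^2+\kappa(2)\int W(z^\Lambda)^2\lesssim1.
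\end{equation}

If $k+1<N$, all three coefficients are positive. Then $z^\Lambda$ stays bounded in $\D$ and converges pointwise to $z_{k+1,j}$ as $\Lambda\to\infty$. This proves \eqref{ind} by induction.

\smallskip
\noindent\textit{Step 3: the critical exponent.}
Take $k=N-1$ and $j=0$, so that $s=q$. The first term in \eqref{two} vanishes, but the second still gives
$$\int_{|u|>\Lambda}|\nabla(\eta y)|^2\lesssim\Lambda^{r-q}.$$
The function $\zeta=(\Lambda^{-r/2}\eta|y|-1)^+$ belongs to $H^1_0(2Q)$ and vanishes where $|u|\le\Lambda$. Thus $\|\nabla\zeta\|_2^2\lesssim\Lambda^{-q}$. Moreover, $\zeta\ge1$ on the set in \eqref{goal}.

For $d\ge3$, Sobolev's inequality bounds the measure of that set by $C\|\nabla\zeta\|_2^{2d/(d-2)}\lesssim\Lambda^{-p_1}$. For $d=2$, we use instead Trudinger's inequality
$$\int_{2Q}\exp\big(c\,\zeta^2/\|\nabla\zeta\|_2^2\big)\lesssim1,$$
see \cite[Chapter 7]{GT}. In both cases \eqref{goal} follows.
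\end{proof}

\section{The endpoint $p_1$}\label{up}

\subsection{General semigroups}

\begin{proof}[Proof of Theorem \ref{gen} (a)]
Let $0\le f\in L^2$ be nonzero, and fix $\lambda>0$. With $F_Q$ as in Lemma \ref{avg}, put
$$m(Q)=\mu\{x\in Q:F_Q(x)>\lambda\}$$
for dyadic cubes $Q$. We shall derive a recursive inequality for $m$.

Let $\mathcal C(Q)$ consist of the maximal dyadic cubes $R\subset Q$ for which $\langle F_Q\rangle_R>A\langle f\rangle_Q$. Here $A$ is a large constant. By Lemma \ref{avg} (b), the cube $Q$ itself is not selected. By parts (b) and (c) of that lemma, all the selected cubes lie in the set where $M_2(F_Q\chi_{3Q})>cA\langle f\rangle_Q$. This set has measure $\lesssim A^{-2}\mu(Q)$, by (b) and the weak type $(2,2)$ of $M_2$. We fix $A$ so that
\begin{equation}\label{half}
\sum_{R\in\mathcal C(Q)}\mu(R)\le\frac12\,\mu(Q).
\end{equation}
Comparison with the dyadic parent shows that $\langle F_Q\rangle_R\lesssim\langle f\rangle_Q$ for $R\in\mathcal C(Q)$. On the remaining set $E_Q=Q\setminus\bigcup_{R\in\mathcal C(Q)}R$, differentiation gives $F_Q\lesssim\langle f\rangle_Q$ a.e.

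Now we use positivity. If $R\in\mathcal C(Q)$ and $\ell_R^2<t\le\ell_Q^2$, then
$$T_tf=T_{\ell_R^2}T_{t-\ell_R^2}f\le T_{\ell_R^2}F_Q.$$
All these values of $t$ are thus controlled by a single operator, and
\begin{equation}\label{max}
F_Q\le\max\big(F_R,\;T_{\ell_R^2}F_Q\big).
\end{equation}
Let $s\mu(R)$ be the measure of the part of $R$ where $T_{\ell_R^2}F_Q>\lambda$. If $s>0$, then Lemma \ref{avg} (a), applied to $F_Q$ and $R$, gives $\lambda s\lesssim\psi(s)\langle f\rangle_Q$. Hence $s\le\varphi(c\lambda/\langle f\rangle_Q)$.

The set $E_Q$ contributes to $m(Q)$ only if $\lambda\lesssim\langle f\rangle_Q$. In that case $\varphi(c\lambda/\langle f\rangle_Q)=1$, provided $c$ is small. From \eqref{max} we therefore get
$$
m(Q)\le\varphi\Big(\frac{c\lambda}{\langle f\rangle_Q}\Big)\mu(Q)+\sum_{R\in\mathcal C(Q)}m(R).
$$

Iterate this inequality, starting from a cube $Q_0$, and let $\mathcal S$ be the family of all cubes that occur. By \eqref{half}, the remainder after $k$ steps is at most $2^{-k}\mu(Q_0)$. The sets $E_Q$, $Q\in\mathcal S$, are disjoint and satisfy $\mu(Q)\le2\mu(E_Q)$. Since $\varphi$ is nonincreasing and $\langle f\rangle_Q\lesssim M_2f$ on $Q$, we conclude that
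$$
m(Q_0)\le\sum_{Q\in\mathcal S}\varphi\Big(\frac{c\lambda}{\langle f\rangle_Q}\Big)\mu(Q)\le2\int_{Q_0}\varphi\Big(\frac{c\lambda}{M_2f}\Big)\,d\mu.
$$
Finally, sum over the dyadic cubes $Q_0$ of side $2^k$ and let $k\to\infty$.
\end{proof}

\subsection{Elliptic operators}
We combine this with Theorem \ref{single}. For $d\ge3$ we have $\varphi(\Lambda)\le\Lambda^{-p_1}$. As $M_2$ is bounded on $L^{p_1}$, Theorem \ref{main} (a2) follows.

For $d=2$ we have $\varphi(\Lambda)\le\exp(1-\Lambda^{q_1})$. Since $M_2\chi_E\le1$, this implies for $\lambda\ge1$
$$\varphi\Big(\frac{c\lambda}{M_2\chi_E}\Big)\lesssim\exp(-c\lambda^{q_1})\,(M_2\chi_E)^4.$$
Integrating, we obtain (b2).

\subsection{Comment on sharpness}\label{sharp}
Let $\Omega$ be the unit ball, $a=I$ and $W=0$. Put $G(x)=|x|^{2-d}$ if $d\ge3$, and $G(x)=\log(1/|x|)$ if $d=2$. Define
$$
X=-\frac{\nabla G}{2G},\qquad b_i=\beta_iX,\qquad V=\beta|X|^2.
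$$
The inequalities of Hardy ($d\ge3$) and Leray ($d=2$) say that $\int|X|^2u^2\le\int|\nabla u|^2$ for $u\in H^1_0(\Omega)$. So \eqref{fb} holds with the given $\beta,\beta_1,\beta_2$.

Away from the origin, $G$ is harmonic and $\dv X=2|X|^2$. It follows that $HG^{1/p}=\kappa(p)|X|^2G^{1/p}$ there, and that
$$
H(G^{1/q_1}\phi)=G^{1/q_1}\big(-\Delta\phi+\gamma X\cdot\nabla\phi\big),\qquad\gamma=\frac4{q_1}+\beta_1-\beta_2.
$$
The derivative of $\kappa$ with respect to $1/p$ is positive at $p=q_1$, where it equals $2(2-\gamma)$. Thus $\gamma<2$. With $v=G^{1/q_1}(1+|x|)$ we get
$$
(H+1)v=G^{1/q_1}\Big(1+|x|-\frac{d-1}{|x|}+\gamma|X|\Big)\le0,\qquad0<|x|\le\varepsilon,
$$
if $\varepsilon<1/3$ is small enough.

Let $B=\{\varepsilon\le|x|\le2\varepsilon\}$. Let $\eta\ge0$ be smooth, equal to $1$ for $|x|\le\varepsilon$ and to $0$ for $|x|\ge2\varepsilon$. Then $\eta v\in H^1_0(\Omega)$ because $q_1>2$, and
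$$\fh(\eta v,\phi)+\int\eta v\phi\le C\int_B\phi$$
for $0\le\phi\in C_c^\infty(\Omega\setminus\{0\})$. A point has zero capacity, so this extends to all $0\le\phi\in H^1_0(\Omega)$. Taking $\phi=(H^*+1)^{-1}h$ with arbitrary $0\le h\in L^2$, we arrive at
\begin{equation}\label{lower}
\eta v\lesssim(H+1)^{-1}\chi_B=\int_0^\infty e^{-t}\,T_t\chi_B\,dt\le T_*\chi_B.
\end{equation}

For $d\ge3$ this says that $T_*\chi_B\ge c|x|^{-d/p_1}$ near $0$. Hence $T_*\chi_B$ belongs to no $L^{p_1,r}$ with $r<\infty$, and to no $L^{p,\infty}$ with $p>p_1$. For $d=2$ it gives $|\{T_*\chi_B>\lambda\}|\ge\exp(-C\lambda^{q_1})$ for large $\lambda$. Thus (a2) and (b2) are sharp.

\section{The endpoint $p_0$}\label{low}

\subsection{General semigroups}
Assume that $\{T_t\}$ is admissible and that its adjoint has profile $\psi$. Fix $0<s<1$ and an integer $m>n/2$, and put $\lambda=\psi(s)$. We first consider one cube $Q$, and write $C_0=2Q$ and $C_k=2^{k+1}Q\setminus2^kQ$ for $k\ge1$.

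\begin{lem}\label{atom}
Let $E\subset Q\cap\Omega$ satisfy $\mu(E)\lesssim s\mu(Q)$. Then $\chi_E=g+h$, where
\begin{align*}
\|g\|_{L^2(C_k)}&\lesssim2^{-km}\lambda\,\mu(Q)^{1/2},\qquad k\ge0,\\
\|T_*h\|_{L^2(C_k)}&\lesssim2^{-km}\lambda\,\mu(Q)^{1/2},\qquad k\ge1.
\end{align*}
\end{lem}

\begin{proof}
Let $\ell=\ell_Q$, $\delta=\lambda\mu(Q)^{1/2}$ and $S_D=\{x:\dist(x,Q)\ge D\}$. We begin by showing that
\begin{equation}\label{dual}
\|T_t\chi_E\|_{L^2(S_D)}\lesssim\delta\Big(1+\frac\ell{\sqrt t}\Big)^{d+n}e^{-cD/\sqrt t},\qquad t>0,\quad D\ge0.
\end{equation}
If $t\le\ell^2$, cover $Q$ by $\lesssim(\ell/\sqrt t)^d$ cubes $P\subset Q$ of side $\sqrt t$. The dual form of \eqref{prof} is
$$\|T_t\chi_{E\cap P}\|_{L^2(S_D)}\lesssim\psi\Big(\frac{\mu(E\cap P)}{\mu(P)}\Big)\,\mu(P)^{1/2}\,e^{-cD/\sqrt t}.$$
The argument of $\psi$ is $\lesssim s(\ell/\sqrt t)^n$. By the monotonicity properties of a profile, the value of $\psi$ is then $\lesssim\lambda(\ell/\sqrt t)^n$. Summing over $P$ gives \eqref{dual}.

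If $t>\ell^2$, write $T_t\chi_E=T_{t-\ell^2}T_{\ell^2}\chi_E$. The part of $T_{\ell^2}\chi_E$ in $S_{D/2}$ has norm $\lesssim\delta e^{-cD/\ell}$. The other part has norm $\lesssim\delta$, and to it we apply Lemma \ref{off} (a). This completes the proof of \eqref{dual}.

Now let $h=(I-T_{\ell^2})^m\chi_E$ and $g=\chi_E-h$. Then $g$ is a linear combination of the functions $T_{i\ell^2}\chi_E$, $1\le i\le m$. For $k\ge1$ we have $C_k\subset S_D$ with $D=2^{k-2}\ell$. So the estimate for $g$ follows from \eqref{dual}.

For $h$, we split the supremum at $\tau=2^k\ell^2$. By \eqref{L2}, \eqref{an} and \eqref{dual},
$$
\Big\|\sup_{t>\tau}|T_th|\Big\|_2\lesssim\big\|T_{\tau-\ell^2}(I-T_{\ell^2})^mT_{\ell^2}\chi_E\big\|_2\lesssim2^{-km}\delta.
$$
The supremum over $t\le\tau$ is at most $2^m\sup_{t\le(m+1)\tau}T_t\chi_E$. By Lemma \ref{off} (b) and \eqref{dual}, its squared norm in $L^2(C_k)$ is at most a constant times
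$$
\delta^2\int_0^{(m+1)\tau}\Big(1+\frac\ell{\sqrt t}\Big)^{2(d+n)}e^{-c2^k\ell/\sqrt t}\,\frac{dt}t\lesssim\delta^2\exp(-c2^{k/2}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen} (b)]
Let $\mu(E)<\infty$, and let $Q_j$ be the maximal dyadic cubes with $\mu(E\cap Q_j)>s\mu(Q_j)$. Their union $U$ contains $E$ up to a null set, and $\mu(U)\le\mu(E)/s$. By maximality and doubling, $\mu(E\cap Q_j)\lesssim s\mu(Q_j)$. We decompose $\chi_{E\cap Q_j}=g_j+h_j$ by Lemma \ref{atom} and put
$$\Gamma=\sum_j\big(|g_j|+\chi_{\R^d\setminus2Q_j}T_*h_j\big).$$
Outside $\bigcup_j2Q_j$ we have $T_*\chi_E\le T_*\Gamma+\Gamma$. This is clear for finitely many cubes, and the general case follows by monotone convergence.

To estimate $\Gamma$, let $v\ge0$ with $\|v\|_2=1$. Then
$$\|v\|_{L^2(2^{k+1}Q_j)}\lesssim2^{kn/2}\mu(Q_j)^{1/2}\inf_{Q_j}M_2v.$$
Since $m>n/2$, Lemma \ref{atom} and the weak type $(2,2)$ of $M_2$ give
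$$
\int\Gamma v\,d\mu\lesssim\lambda\sum_j\mu(Q_j)\inf_{Q_j}M_2v\le\lambda\int_UM_2v\,d\mu\lesssim\lambda\,\mu(U)^{1/2}.
$$
Thus $\|\Gamma\|_2^2\lesssim\lambda^2\mu(U)$. Using \eqref{L2}, we finally get
$$
\mu\{T_*\chi_E>\lambda\}\lesssim\sum_j\mu(2Q_j)+\lambda^{-2}\|\Gamma\|_2^2\lesssim\mu(U)\le\frac{\mu(E)}s.\qedhere
$$
\end{proof}

\subsection{Elliptic operators}
We apply Theorem \ref{single} to $H^*$. For $d\ge3$ the profile is $s^{1/p_0}$. Theorem \ref{gen} (b) then gives
$$|\{T_*\chi_E>\lambda\}|\lesssim\lambda^{-p_0}|E|$$
for $\lambda<1$. For $\lambda\ge1$ the same bound follows from \eqref{L2}, because $p_0<2$. As $p_0>1$, this restricted weak type is equivalent to (a3); see \cite[Chapter 4]{BS}.

For $d=2$ and $0<\lambda<1$, choose $s$ with $\lambda=s(\log(e/s))^{1/q_0'}$. Then $\log(e/s)\lesssim\log(e/\lambda)$, and we obtain (b3).

The endpoint estimates imply (a1) and (b1) by the Marcinkiewicz interpolation theorem for restricted weak types \cite[Chapter 4]{BS}. If $q_0=1$ or $q_1=\infty$, one first increases $\beta$ by an arbitrarily small amount. This completes the proof of Theorem \ref{main}.

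\subsection{Comment on sharpness}
We return to the operator of Section \ref{sharp}, and use the first inequality in \eqref{lower} for its adjoint. Let $0\le f\in L^2$ be supported in $\{|x|<\varepsilon/2\}$, and let $u=(H+1)^{-1}f$. By duality,
$$\int f\,G^{1/q_0'}\lesssim\int_Bu.$$
In the shell $\varepsilon/2<|x|<3\varepsilon$, the function $u$ is a nonnegative solution of an elliptic equation with smooth coefficients. Harnack's inequality \cite[Chapter 8]{GT} gives $\int_Bu\lesssim\inf_Bu$. Since $u\le T_*f$, it follows that
\begin{equation}\label{last}
T_*f\ge c\int f\,G^{1/q_0'}\qquad\text{a.e.\ on }B.
\end{equation}
By monotone convergence, the assumption $f\in L^2$ can be dropped.

For $d\ge3$, let $f(x)=|x|^{-d/p_0}/\log(1/|x|)$ near the origin and $f=0$ elsewhere. This function belongs to $L^{p_0,r}$ for every $r>1$. But $G^{1/q_0'}=|x|^{-d/p_0'}$, so the integral in \eqref{last} diverges and $T_*f=\infty$ on $B$. In particular, $T_*$ is not of weak type $(p_0,p_0)$.

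For $d=2$, let $f=\chi_E$, where $E$ is a small disc centered at $0$. Then $T_*\chi_E>\lambda$ on $B$ for $\lambda=c|E|(\log(1/|E|))^{1/q_0'}$. For this $\lambda$, the right-hand side of (b3) stays bounded as $|E|\to0$, and it would tend to $0$ with any smaller power of the logarithm. So (b3) is sharp as well.

\end{document}
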